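\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Sharp increasing stability for the inverse Schr\"odinger potential problem at a fixed wavenumber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study recovery of a Schr\"odinger potential from boundary measurements at one wavenumber $k\geqslant1$ in any dimension $n\geqslant2$. If the unknown lies in the unit ball of $H^s$, $s>0$, and the Dirichlet-to-Neumann data have size $\epsilon<1$, we bound its $L^2$ norm by a constant times $Lk^{3/2}\epsilon+(k+|\ln\epsilon|)^{-s}$. Here $L=1$ for compactly supported unknowns in a convex domain, and $L=\sqrt{\ln(e+k)}$ in a general Lipschitz domain with no support condition. The estimate holds for the linearized problem and for the nonlinear problem with bounded potentials. Both of its terms are shown to be optimal. For a resonance-free norm of the Cauchy data we determine the modulus of continuity at all wavenumbers and noise levels, up to constants and the same factor $L$.
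\end{abstract}

\section{Introduction}\label{se_intro}

We consider the recovery of the potential $q$ in
\begin{equation}\label{eq_main}
\left\{\begin{aligned}
-\Delta u-(k^2-q)u&=0&&\text{in }\Omega\subset\R^n,\\
u&=g_0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
at a single wavenumber $k$, for $n\geqslant2$. The data are the Dirichlet-to-Neumann (DtN) map $\Lambda_q:g_0\mapsto\partial_\nu u$, or its linearization $\Lambda'$ at $q=0$ in a direction $c$. In the nonlinear problem $c$ denotes the difference of two potentials.

At $k=0$ the problem goes back to Calder\'on \cite{C}. Uniqueness is due to Sylvester and Uhlmann \cite{SU} for $n\geqslant3$ and to Bukhgeim \cite{B} for $n=2$. Alessandrini \cite{A} proved logarithmic stability, and Mandache \cite{M} showed that the logarithm cannot be avoided. Novikov \cite{N} made the exponent of the logarithm grow with the smoothness. In the plane, Bl{\aa}sten, Imanuvilov and Yamamoto \cite{BIY} obtained the exponent $s/2$ in $L^2$ for potentials with Sobolev regularity $s\leqslant1$.

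Isakov \cite{I} showed that stability improves as $k$ grows. For $n\geqslant3$ and $s>n/2$, Isakov, Nagayasu, Uhlmann and Wang \cite{INUW} estimated $c$ in $H^{-s}$ with a Lipschitz constant of order $k^4$. For $n=3$, bounded potentials and $c\in H^s$, Isaev and Novikov \cite{IN} gave an $L^2$ estimate whose remainder has the order $(k+|\ln\epsilon|)^{-2s/3}$, where $\epsilon$ is the size of the data. Smooth potentials in the plane were treated by Santacesaria \cite{S}. Recently Liimatainen, Salo and Trad \cite{LST} proved Lipschitz stability for differences of bandwidth $\lambda$ when $k\geqslant C\lambda^{n/2}$. Instability results depending on $k$ are found in \cite{Is,KUW,KSZ}. For the linearized problem, Isakov, Lu and Xu \cite{ILX} obtained, with $E=-\ln\epsilon$ and $\|c\|_{H^1}\leqslant M$,
\begin{equation}\label{eq_ILX}
\|c\|_{L^2(\Omega)}^2\leqslant C(k^{n+4}+E^{n+4})\epsilon^2+CE^{n+2}(\epsilon+\epsilon^3)+\frac{M^2}{1+E^2+3k^2}.
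\end{equation}

In this paper we replace $k^{n+4}$ in \eqref{eq_ILX} by $k^3$, up to a logarithm which is absent for compactly supported $c$ in a convex domain. We allow every Sobolev order $s>0$, obtain the remainder $(k+E)^{-s}$, and prove the same estimate for the nonlinear problem. Instead of estimating one Fourier coefficient at a time, we test the data on a whole sphere of exponentials and take a Hilbert--Schmidt norm. Kow, Salo and Zou \cite{KSZ} computed this norm for the linearized far field operator and identified it with a truncated $H^{-1/2}$ norm of $c$. We add two observations. It is controlled by the operator norm of the boundary data with a sharp power of $k$, and the nonlinear remainder is negligible in it even for rough potentials.

Section \ref{se_sta} states the stability estimate and reduces it to two bounds for the Fourier modes of $c$. These are proved in Sections \ref{se_low} and \ref{se_high}. Section \ref{se_opt} contains the matching lower bounds, and Section \ref{se_con} lists what remains open.

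\section{Increasing stability in the linearized and nonlinear problems}\label{se_sta}

Let $\Omega$ be a bounded Lipschitz domain with $0\in\Omega$, and let $k\geqslant1$. Potentials may be complex valued and are extended by zero. We write $\|\cdot\|=\|\cdot\|_{L^2(\Omega)}$ and $\hat c(\xi)=\int c\,e^{\ii\xi\cdot x}\dd x$. For $q\in L^\infty(\Omega)$, let $\Sol(q)$ be the space of solutions $u\in H^2(\Omega)\cap C^1(\overline\Omega)$ of the equation in \eqref{eq_main}. We measure their Cauchy data by
\[
N(u)^2=\int_{\partial\Omega}\left(k|u|^2+k^{-1}|\nabla u|^2\right)\dd S .
\]
Given $q_1,q_2\in L^\infty(\Omega)$ and $c\in L^2(\Omega)$, let $\delta=\delta(c;q_1,q_2)\in[0,\infty]$ be the least constant such that
\begin{equation}\label{eq_delta}
\Big|\int_\Omega c\,u_1u_2\dd x\Big|\leqslant\delta\,N(u_1)N(u_2)\qquad\text{for all }u_j\in\Sol(q_j).
\end{equation}
This covers both inverse problems.

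\emph{The linearized problem.} Let $q_1=q_2=0$, and suppose that $k^2$ is not a Dirichlet eigenvalue. For $u_0\in\Sol(0)$ with trace $g_0$, solve $-\Delta u'-k^2u'=-cu_0$ with $u'|_{\partial\Omega}=0$ and put $\Lambda'g_0=\partial_\nu u'$. By Green's formula,
\[
\int_\Omega c\,u_0v\dd x=\int_{\partial\Omega}(\Lambda'g_0)\,v\dd S,\qquad v\in\Sol(0).
\]
Let $\epsilon$ be the norm of $\Lambda':H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$, as in \cite{ILX}.

\emph{The nonlinear problem.} Let $c=q_1-q_2$. Then
\[
\int_\Omega c\,u_1u_2\dd x=\int_{\partial\Omega}(u_2\partial_\nu u_1-u_1\partial_\nu u_2)\dd S,
\]
so $\delta$ depends only on the Cauchy data and makes sense at eigenvalues too. When the DtN maps exist, let $\epsilon$ be the norm of $\Lambda_{q_1}-\Lambda_{q_2}:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$.

Since $\|u\|_{H^{1/2}(\partial\Omega)}^2\leqslant C\|u\|_{L^2(\partial\Omega)}\|u\|_{H^1(\partial\Omega)}\leqslant CN(u)^2$, in both problems
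\begin{equation}\label{eq_de}
\delta\leqslant C\epsilon .
\end{equation}

For $s>0$ put $\theta=2s/(2s+1)$, $E(t)=\max\{0,-\ln t\}$ and
\[
\omega(k,t)=\min\left\{1,\ (kt)^\theta+(k+E(t))^{-s}\right\},\qquad\omega(k,0)=0.
\]
We set
\[
L=\begin{cases}1&\text{if $\Omega$ is convex and $\supp c$ lies in a fixed compact set $K\subset\Omega$},\\ \sqrt{\ln(e+k)}&\text{otherwise.}\end{cases}
\]
Unless stated otherwise, the positive constants $C$ (large) and $a$ (small) depend only on $\Omega$, $s$, the bound $M_0$ below, and $K$ when it is present. Our main result is the following.

\begin{thm}\label{thm_1}
Let $n\geqslant2$, $s>0$, $k\geqslant1$, $\|q_j\|_{L^\infty(\Omega)}\leqslant M_0$ and $\|c\|_{H^s(\Omega)}\leqslant M$. Then
\begin{equation}\label{eq_mod}
\|c\|_{L^2(\Omega)}\leqslant CM\,\omega(k,L\delta/M).
\end{equation}
In particular, in both the linearized and the nonlinear problem,
\begin{equation}\label{eq_lip}
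\|c\|_{L^2(\Omega)}\leqslant CLk^{3/2}\epsilon+\frac{CM}{(k+E(\epsilon/M))^{s}}.
\end{equation}
\end{thm}

The proof rests on two estimates which hold for every $c\in L^2(\Omega)$, provided $\|q_j\|_{L^\infty}\leqslant M_0$.

\begin{prop}\label{prop_low}
If $0<\lambda\leqslant k$, or if $n=2$ and $0<\lambda\leqslant2k$, then
\[
\|\hat c\|_{L^2(|\xi|\leqslant\lambda)}\leqslant C\lambda^{1/2}\left(Lk\delta+k^{-1}\|c\|\right).
\]
\end{prop}

\begin{prop}\label{prop_high}
If $\tau\geqslant k$, then $\|c\|\leqslant Ce^{C\tau}\delta+C\|\hat c\|_{L^2(|\xi|>\tau)}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_1}]
By homogeneity in $c$ we may take $M=1$. Let $\sigma=\min\{s/2,1/4\}$. Extension by zero is bounded from $H^\sigma(\Omega)$ to $H^\sigma(\R^n)$ because $\sigma<1/2$. Interpolation and Young's inequality give, for all $\lambda,\gamma>0$,
\[
\|\hat c\|_{L^2(|\xi|>\lambda)}\leqslant C\lambda^{-\sigma}\|c\|^{1-\sigma/s}\leqslant\gamma\|c\|+C_\gamma\lambda^{-s}.
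\]
Put $t=L\delta$. Taking $\gamma$ small and absorbing the multiples of $\|c\|$, we obtain from the two propositions
\begin{align}
\|c\|&\leqslant C(\lambda^{1/2}kt+\lambda^{-s}),&&1\leqslant\lambda\leqslant k,\label{eq_a}\\
\|c\|&\leqslant C(e^{C_1\tau}t+\tau^{-s}),&&\tau\geqslant k.\label{eq_b}
\end{align}
The absorption in \eqref{eq_a} needs $k$ to be large, but for bounded $k$ that inequality is trivial.

If $t=0$, let $\tau\to\infty$. If $kt\geqslant1$, there is nothing to prove. Otherwise we distinguish two cases.
\begin{enumerate}
\item[a)] If $E(t)\leqslant2C_1k$, take $\lambda=\min\{k,(kt)^{-2/(2s+1)}\}$ in \eqref{eq_a}. This gives $\|c\|\leqslant C((kt)^\theta+k^{-s})$.
\item[b)] If $E(t)>2C_1k$, take $\tau=E(t)/(2C_1)$ in \eqref{eq_b}. This gives $\|c\|\leqslant C(t^{1/2}+E(t)^{-s})\leqslant CE(t)^{-s}$.
\end{enumerate}
In both cases \eqref{eq_mod} follows. Next,
\begin{equation}\label{eq_dich}
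(kt)^\theta\leqslant\begin{cases}k^{3/2}t&\text{if }t\geqslant k^{-s-3/2},\\ C(k+E(t))^{-s}&\text{if }t\leqslant k^{-s-3/2}.\end{cases}
\end{equation}
For the second line, note that $(kt)^\theta\leqslant k^{-s}$, and that $(kt)^\theta\leqslant(Ee^{-E})^\theta\leqslant CE^{-s}$ when $E=E(t)>k$. Now \eqref{eq_lip} follows from \eqref{eq_de}, \eqref{eq_mod}, \eqref{eq_dich} and $\ln L\leqslant Ck$.
\end{proof}

\begin{rmk}
The function $c$ need not vanish on $\partial\Omega$ in the general case, and no smoothness of $q_1$ or $q_2$ is used. Wavenumbers $0\leqslant k<1$ reduce to $k=1$ by adding $1-k^2$ to both potentials. In particular, at $k=0$ we obtain logarithmic stability with the exponent $s$ for every $s>0$ and $n\geqslant2$.
\end{rmk}

Let us discuss the choice of the wavenumber when $M=1$ and $\epsilon<1$ is prescribed. Taking $k=\epsilon^{-2/(2s+3)}$ in \eqref{eq_lip} gives
\[
\|c\|\leqslant CL\,\epsilon^{2s/(2s+3)}.
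\]
For $s=1$ the H\"older exponent is $2/5$ in every dimension, whereas \eqref{eq_ILX} leads to $2/(n+6)$.

\section{Fourier modes below the wavenumber}\label{se_low}

\subsection{Spheres of exponential solutions}

Fix a ball $B\supset\overline\Omega$ centered at $0$. For $\eta\in\R^n$ put
\[
\rho=(k^2+|\eta|^2)^{1/2},\qquad P_\eta=e^{\eta\cdot x}(-\Delta-k^2)e^{-\eta\cdot x}=-\Delta+2\eta\cdot\nabla-\rho^2 .
\]
Let $D$ be $\Omega$ or $B$, and let $w\in H^2(D)$. Multiplying $(\Delta+\rho^2)w$ by $2x\cdot\nabla\bar w+(n-1)\bar w$ and integrating the real part gives Rellich's inequality
\begin{equation}\label{eq_rellich}
\int_D(|\nabla w|^2+\rho^2|w|^2)\leqslant C\int_D|(\Delta+\rho^2)w|^2+C\int_{\partial D}(|\nabla w|^2+\rho^2|w|^2).
\end{equation}
For $w\in C_c^\infty(B)$, Plancherel's theorem shows that $\|(\Delta+\rho^2)w\|_{L^2}\leqslant\|P_{-\eta}w\|_{L^2}$. Hence $\rho\|w\|_{L^2}\leqslant C\|(P_{-\eta}+\bar q)w\|_{L^2}$ if $\|q\|_{L^\infty}\leqslant M_0$ and $\rho\geqslant\rho_0$, where $\rho_0$ depends on $B$ and $M_0$. For $q=0$ we may take $\rho_0=1$. By duality, $P_\eta+q$ has a linear right inverse $G_{\eta,q}$ on $L^2(B)$ with
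\begin{equation}\label{eq_G}
\|G_{\eta,q}\|_{\op}\leqslant C/\rho\qquad(\rho\geqslant\rho_0).
\end{equation}

If $r\in L^2(B)$ and $(P_\eta+q)r=F\in L^\infty(B)$, then $r\in H^2(\Omega)\cap C^1(\overline\Omega)$. Interior elliptic estimates on balls of radius $a/\rho$ give
\begin{align}
\|r\|_{L^\infty(\Omega)}&\leqslant C\left(\rho^{n/2}\|r\|_{L^2(B)}+\rho^{-2}\|F\|_{L^\infty(B)}\right),\label{eq_sup}\\
N(r)&\leqslant C\left(k\|r\|_{L^2(B)}+k^{-1}\|F\|_{L^2(B)}\right)\qquad\text{if }\eta=0.\label{eq_N}
\end{align}
In \eqref{eq_N} we also applied the trace inequality $\|w\|_{L^2(\partial\Omega)}^2\leqslant C(k\|w\|^2+k^{-1}\|\nabla w\|^2)$ to $r$ and $\nabla r$.

Assume that $\eta=0$ or $n\geqslant3$. Let $\Sigma=\{\alpha\in\eta^\perp:|\alpha|=\rho\}$. This is a sphere of dimension $d=n-1$ if $\eta=0$, and $d=n-2$ otherwise. Define
\[
Af(x)=\int_\Sigma e^{\ii\alpha\cdot x}f(\alpha)\dd S(\alpha),\qquad f\in L^2(\Sigma).
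\]
Then $P_{\pm\eta}Af=0$. Write $\Sch^p$ for the Schatten classes, and regard $A$ as a map into $L^2(B)$. We have
\begin{equation}\label{eq_A}
\|A\|_{\op}\leqslant C,\qquad\|A\|_{L^2\to L^\infty}\leqslant C\rho^{d/2},\qquad\|A\|_{\Sch^p}\leqslant C\rho^{d/p}\quad(p\geqslant2).
\end{equation}
The first bound is the Agmon--H\"ormander estimate \cite{AH}. It follows by splitting $\Sigma$ into graphs of bounded slope and using Plancherel's theorem in $d$ variables. The second is the Cauchy--Schwarz inequality. The third follows from the first and $\|A\|_{\Sch^2}^2=|B||\Sigma|$.

For $\rho\geqslant\rho_0$ put
\[
R_1=-G_{\eta,q_1}q_1A,\qquad R_2=-G_{-\eta,q_2}q_2A,\qquad U_j=A+R_j.
\]
Then $e^{-\eta\cdot x}U_1f\in\Sol(q_1)$ and $e^{\eta\cdot x}U_2g\in\Sol(q_2)$. For operators $X,Y$ on $L^2(\Sigma)$ with values in functions on $\Omega$, let $Q(X,Y)$ be the bilinear form $(f,g)\mapsto\int_\Omega c\,Xf\,Yg\dd x$.

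\begin{lem}\label{lem_HS}
With a constant $C_d>0$ depending only on $d$,
\begin{equation}\label{eq_HS}
\|Q(A,A)\|_{\Sch^2}^2=C_d\,\rho^d\int_{\xi\in\eta^\perp,\ |\xi|<2\rho}\frac{|\hat c(\xi)|^2}{|\xi|}\Big(1-\frac{|\xi|^2}{4\rho^2}\Big)^{\frac{d-2}2}\dd\xi .
\end{equation}
Moreover, for $\rho\geqslant\rho_0$,
\begin{equation}\label{eq_err}
\|Q(U_1,U_2)-Q(A,A)\|_{\Sch^2}\leqslant C\rho^{d/2-1}\|c\|.
\end{equation}
\end{lem}

\begin{proof}
The first formula is the computation of \cite{KSZ}. The kernel of $Q(A,A)$ is $\hat c(\alpha+\alpha')$, and the image of $\dd S(\alpha)\dd S(\alpha')$ under $\xi=\alpha+\alpha'$ is rotation invariant. The angle $\phi$ between $\alpha$ and $\alpha'$ has density $C\rho^{2d}\sin^{d-1}\phi$, and $|\xi|=2\rho\cos(\phi/2)$. Changing variables gives \eqref{eq_HS}.

For an orthonormal basis $(f_i)$ we have $\sum_i|Yf_i(x)|^2\leqslant\|Y\|_{L^2\to L^\infty(\Omega)}^2$. Therefore
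\begin{equation}\label{eq_XY}
\|Q(X,Y)\|_{\Sch^2}\leqslant\|c\|\,\|X\|_{L^2\to L^2(\supp c)}\,\|Y\|_{L^2\to L^\infty(\Omega)},
\end{equation}
and the same holds with the roles of $X$ and $Y$ exchanged. By \eqref{eq_G} and \eqref{eq_A}, $\|R_j\|_{\op}\leqslant C/\rho$. Since $d\geqslant n-2$, \eqref{eq_sup} gives
\[
\|R_j\|_{L^2\to L^\infty(\Omega)}\leqslant C(\rho^{n/2-1}+\rho^{d/2-2})\leqslant C\rho^{d/2}.
\]
Now apply \eqref{eq_XY} to $Q(U_1,U_2)-Q(A,A)=Q(R_1,U_2)+Q(A,R_2)$.
\end{proof}

We shall also use the following consequence of H\"older's inequality for Schatten norms. If a bilinear form satisfies $|Q(f,g)|\leqslant\delta\|Xf\|_{H}\|Yg\|_{H}$ for operators $X,Y$ into a Hilbert space $H$, then it factors through $X$ and $Y$ by a form of norm at most $\delta$. Hence
\begin{equation}\label{eq_holder}
\|Q\|_{\Sch^2}\leqslant\delta\|X\|_{\Sch^4}\|Y\|_{\Sch^4},\qquad\|Q\|_{\Sch^2}\leqslant\delta\|X\|_{\op}\|Y\|_{\Sch^2}.
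\end{equation}

\subsection{Boundary traces}

In the rest of this section $\eta=0$. Let $\Gamma u=(k^{1/2}u,k^{-1/2}\nabla u)|_{\partial\Omega}$, so that $N(u)=\|\Gamma u\|_{L^2(\partial\Omega)}$. By \eqref{eq_G} and \eqref{eq_N}, $N(R_jf)\leqslant C\|Af\|_{L^2(B)}$. Thus
\begin{equation}\label{eq_GR}
\|\Gamma R_j\|_{\op}\leqslant C,\qquad\|\Gamma R_j\|_{\Sch^p}\leqslant Ck^{(n-1)/p}\quad(p\geqslant2).
\end{equation}
Let $A_\partial f=Af|_{\partial\Omega}$. The kernel of $A_\partial A_\partial^*$ is the Fourier transform of the measure on $\Sigma$, so it is bounded by $Ck^{n-1}(1+k|x-y|)^{-(n-1)/2}$. Consequently
\[
\|A_\partial\|_{\Sch^4}^4\leqslant Ck^{2n-2}\iint_{\partial\Omega\times\partial\Omega}\frac{\dd S(x)\dd S(y)}{(1+k|x-y|)^{n-1}}\leqslant Ck^{n-1}\ln(e+k).
\]
A derivative of $Af$ multiplies $f$ by a function bounded by $k$. Together with \eqref{eq_GR} this gives
\begin{equation}\label{eq_GU}
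\|\Gamma U_j\|_{\Sch^2}\leqslant Ck^{\frac12+\frac{n-1}2},\qquad\|\Gamma U_j\|_{\Sch^4}\leqslant Ck^{\frac12+\frac{n-1}4}(\ln(e+k))^{1/4}.
\end{equation}
The logarithm comes from waves which graze the boundary. In a convex domain such waves miss $K$ and can be removed.

\begin{lem}\label{lem_convex}
Let $\Omega$ be convex and $K\subset\Omega$ compact. There is an operator $\Psi$ on $L^2(\Sigma)$ with
\[
\|\Psi\|_{\op}\leqslant C,\qquad\|\Gamma A\Psi\|_{\op}\leqslant Ck^{1/2},\qquad\|A(I-\Psi)\|_{L^2\to L^2(K)}\leqslant C/k.
\]
\end{lem}

\begin{proof}
Let $4b=\dist(K,\partial\Omega)$ and $\gamma=b/(8\operatorname{diam}\Omega)$. Split $\Sigma$ into a bounded number of pieces, each in a cap of angular radius $\gamma$. It suffices to define $\Psi$ on one piece. After a rotation, $f$ is supported where $|\alpha'|\leqslant\gamma k$ and $\alpha_n>0$. Here we write $x=(x',x_n)$. Take a real $\psi\in C_c^\infty(\{|\alpha'|<2\gamma\})$ equal to $1$ for $|\alpha'|\leqslant\gamma$, and put
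\begin{gather*}
w(x)=(2\pi)^{1-n}\int e^{\ii(x'\cdot\alpha'+x_n\sqrt{k^2-|\alpha'|^2})}\psi(\alpha'/k)\dd\alpha',\\
Wh(x)=\int w(x'-y',x_n)h(y')\dd y'.
\end{gather*}
For $h\in L^2(\R^{n-1})$ we have $Wh=A\tilde f$ with $\|\tilde f\|_{L^2}\leqslant C\|h\|_{L^2}$. If $h=Af(\cdot,0)$, then $Wh=Af$ and $\|h\|_{L^2}\leqslant C\|f\|_{L^2}$. When $|x'|\geqslant8\gamma|x_n|$, the gradient of the phase has length at least $|x'|/2$. Integration by parts then gives, for every $m$,
\begin{equation}\label{eq_w}
|w(x)|+k^{-1}|\nabla w(x)|\leqslant C_mk^{n-1}(1+k|x'|)^{-m}\qquad(|x'|\geqslant8\gamma|x_n|).
\end{equation}
Let $K'$ be the projection of $K$ to the $x'$ variables, and let $\chi$ be the indicator function of its $b$-neighborhood. Define $\Psi f$ by $A\Psi f=W(\chi h)$ with $h=Af(\cdot,0)$. Then $\Psi$ is bounded.

By \eqref{eq_w}, $W((1-\chi)h)=O(k^{-m})\|h\|_{L^2}$ on $K$, which proves the last assertion. Likewise $W(\chi h)$ and its gradient are $O(k^{-m})\|h\|_{L^2}$ at the points of $\partial\Omega$ with $\dist(x',K')\geqslant2b$. By convexity, the rest of $\partial\Omega$ consists of two graphs over $\{\dist(x',K')<2b\}$ with Lipschitz constant at most $(\operatorname{diam}\Omega)/b$. Two points of one graph thus satisfy $|x'-y'|\geqslant8\gamma|x_n-y_n|$. The kernel of $WW^*$ is $w(x-y)$ with $\psi$ replaced by $\psi^2$. So \eqref{eq_w} and Schur's test show that $W$ is bounded from $L^2(\R^{n-1})$ to $L^2$ of each graph, uniformly in $k$. The same argument applies to $k^{-1}\nabla W$.
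\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_low}]
For $k\leqslant\rho_0$ the claim follows from $|\hat c|\leqslant C\|c\|$. Let $k>\rho_0$. By \eqref{eq_delta}, \eqref{eq_holder} and \eqref{eq_GU},
\[
\|Q(U_1,U_2)\|_{\Sch^2}\leqslant C\delta k^{1+\frac{n-1}2}\sqrt{\ln(e+k)}.
\]
In the convex case we use instead
\[
\|Q(U_1\Psi,U_2)\|_{\Sch^2}\leqslant\delta\|\Gamma U_1\Psi\|_{\op}\|\Gamma U_2\|_{\Sch^2}\leqslant C\delta k^{1+\frac{n-1}2},
\]
together with $\|Q(A(I-\Psi),A)\|_{\Sch^2}\leqslant Ck^{\frac{n-1}2-1}\|c\|$, which follows from \eqref{eq_XY}. In either case \eqref{eq_err} yields
\[
\|Q(A,A)\|_{\Sch^2}\leqslant Ck^{\frac{n-1}2}\left(Lk\delta+k^{-1}\|c\|\right).
\]
The last factor in \eqref{eq_HS} is bounded below for $|\xi|\leqslant k$, and for $|\xi|<2k$ if $n=2$. This proves the proposition.
\end{proof}

\section{Fourier modes beyond the wavenumber}\label{se_high}

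\subsection{Three and higher dimensions}

\begin{proof}[Proof of Proposition \ref{prop_high} for $n\geqslant3$]
Let $\rho\geqslant\max\{2k,\rho_0\}$ and $|\eta|^2=\rho^2-k^2$. By \eqref{eq_N} with $F=0$, both $N(e^{-\eta\cdot x}U_1f)$ and $N(e^{\eta\cdot x}U_2f)$ are at most $Ce^{C\rho}\|Af\|_{L^2(B)}$. The exponentials cancel in the product of the two solutions. Thus \eqref{eq_holder} gives $\|Q(U_1,U_2)\|_{\Sch^2}\leqslant Ce^{C\rho}\delta$, and Lemma \ref{lem_HS} implies
\[
\int_{\xi\in\eta^\perp,\ |\xi|\leqslant\rho}\frac{|\hat c(\xi)|^2}{|\xi|}\dd\xi\leqslant Ce^{C\rho}\delta^2+C\rho^{-2}\|c\|^2.
\]
We now average over the direction of $\eta$, in the spirit of \cite{HT}. Since
\[
\int_{\mathbb S^{n-1}}\int_{y^\perp}F(\xi)\dd\xi\dd S(y)=|\mathbb S^{n-2}|\int_{\R^n}\frac{F(\xi)}{|\xi|}\dd\xi,
\]
we obtain for $\tau\leqslant\rho$
\[
\|\hat c\|_{L^2(|\xi|\leqslant\tau)}\leqslant Ce^{C\rho}\delta+C\tau\rho^{-1}\|c\|.
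\]
Choose $\rho$ to be a large constant multiple of $\tau$, use Plancherel's theorem and absorb the last term.
\end{proof}

\subsection{Two dimensions}

In the plane we use Faddeev's solutions \cite{F} for large $|\xi|$. The remaining modes are handled by Proposition \ref{prop_low} when $k$ is large, and by the next lemma when $k$ is bounded. Its proof follows Bukhgeim's method \cite{B}. See \cite{GT,BIY,CW} for related oscillatory estimates and for averaging over the center of the phase.

\begin{lem}\label{lem_B}
Let $n=2$, $1\leqslant k\leqslant k_0$ and $\varrho>0$. For all large $\mu$, with constants depending also on $k_0$ and $\varrho$,
\[
\sup_{|\xi|\leqslant\varrho}|\hat c(\xi)|\leqslant Ce^{C\mu}\delta+C\mu^{-1/2}\|c\|.
\]
\end{lem}

\begin{proof}
Identify $\R^2$ with $\mathbb C$. Let $T_1$ and $T_2$ be convolution with $1/(\pi z)$ and $1/(\pi\bar z)$, the inverses of $\bar\partial$ and $\partial$. Fix $\chi\in C_c^\infty(2B)$ with $\chi=1$ on $B$, and put $V_j=(q_j-k^2)1_B$. For $w\in B$ let $\Phi=(z-w)^2$, $e_w=e^{\ii\mu(\Phi+\bar\Phi)}$ and
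\[
S_1f=\tfrac14T_1\big[\chi\bar e_wT_2(e_wV_1f)\big],\qquad S_2f=\tfrac14T_2\big[\chi\bar e_wT_1(e_wV_2f)\big].
\]
If $f_j=1+S_jf_j$, then $u_1=e^{\ii\mu\Phi}f_1$ and $u_2=e^{\ii\mu\bar\Phi}f_2$ satisfy $\Delta u_j=V_ju_j$ in $B$.

We claim that $\|S_j\|_{L^4(B)\to L^4(B)}\leqslant C\mu^{-3/4}$. Consider $j=1$, the other case being symmetric. By the Calder\'on--Zygmund theorem, $h=\chi T_2(e_wV_1f)$ satisfies $\|h\|_{L^\infty}+\|\nabla h\|_{L^4}\leqslant C\|f\|_{L^4}$. Let $\kappa$ be a smooth cutoff at scale $\mu^{-1/2}$, equal to $1$ for $|z-w|\leqslant\mu^{-1/2}$, and put $b=(1-\kappa)h/(\bar z-\bar w)$. Since $\bar\partial\bar e_w=-2\ii\mu(\bar z-\bar w)\bar e_w$,
\[
T_1(\bar e_wh)=T_1(\bar e_w\kappa h)+\frac{\ii}{2\mu}\left(\bar e_wb-T_1(\bar e_w\bar\partial b)\right).
\]
Direct integration gives
\[
\|\kappa h\|_{L^{4/3}}\leqslant C\mu^{-3/4}\|f\|_{L^4},\qquad\|b\|_{L^4}+\|\bar\partial b\|_{L^{4/3}}\leqslant C\mu^{1/4}\|f\|_{L^4}.
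\]
As $T_1:L^{4/3}\to L^4$ is bounded, the claim follows.

Thus $f_j$ exists for large $\mu$. In $L^4(B)$ we have $S_j1=O(\mu^{-3/4})$ and $f_j=1+S_j1+O(\mu^{-3/2})$. By \eqref{eq_delta} and \eqref{eq_N},
\begin{equation}\label{eq_B1}
\Big|\int ce_w\Big|\leqslant Ce^{C\mu}\delta+C\mu^{-3/2}\|c\|+\sum_{j=1}^2\Big|\int ce_wS_j1\Big|.
\end{equation}
For $F$ supported in $\overline B$ we have $\|T_jF\|_{L^2(2B)}\leqslant C\|F\|_{H^{-1}(\R^2)}$. Moving the outer convolution onto $ce_w$, we get
\[
\Big|\int ce_wS_j1\Big|\leqslant C\|ce_w\|_{H^{-1}}\|V_je_w\|_{H^{-1}}.
\]
Furthermore $|\widehat{Fe_w}(p)|=|\widehat{Fe_0}(p-4\mu\bar w)|$, so
\[
\int_B\|Fe_w\|_{H^{-1}}^2\dd w\leqslant C\|F\|_{L^2}^2\sup_p\int_B\frac{\dd w}{1+|p+4\mu\bar w|^2}\leqslant C\frac{\ln\mu}{\mu^2}\|F\|_{L^2}^2.
\]
Integrating \eqref{eq_B1} and using the Cauchy--Schwarz inequality, we find
\[
\int_B\Big|\int ce_w\Big|\dd w\leqslant Ce^{C\mu}\delta+C\mu^{-3/2}\|c\|.
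\]
Finally let $\psi=\chi_0e^{\ii\xi\cdot x}$, where $\chi_0\in C_c^\infty(B)$ equals $1$ on $\Omega$. By stationary phase, $\frac{2\mu}\pi\int\psi(w)e_w(z)\dd w=\psi(z)+O(\mu^{-1})$ uniformly in $z$ and $|\xi|\leqslant\varrho$. Multiply by $c(z)$ and integrate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_high} for $n=2$]
For $|\xi|>2k$ put $\Xi=(|\xi|^2/4-k^2)^{1/2}$ and $\zeta_{1,2}=\xi/2\pm\ii\,\Xi\,\xi^\perp$, where $\xi^\perp$ is a unit vector orthogonal to $\xi$. Then $\zeta_j\cdot\zeta_j=k^2$. The number $|p|^2+\xi\cdot p\pm\ii|\xi|\xi^\perp\cdot p$ has modulus $|p||p+\xi|$. Scaling its imaginary part by $2\Xi/|\xi|\leqslant1$ shows that
\begin{equation}\label{eq_symbol}
\frac1{\big||p|^2+2\zeta_j\cdot p\big|}\leqslant\frac{|\xi|}{2\Xi|p||p+\xi|}\leqslant\frac1{2\Xi}\Big(\frac1{|p|}+\frac1{|p+\xi|}\Big).
\end{equation}
Define
\[
g_jF(x)=(2\pi)^{-2}\int\frac{e^{\ii p\cdot x}\hat F(-p)}{|p|^2+2\zeta_j\cdot p}\dd p .
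\]
For $F\in L^2(B)$ we have $\|\hat F\|_{L^2}+\|\hat F\|_{L^\infty}\leqslant C\|F\|_{L^2}$. Hence, uniformly in $p_0$,
\begin{equation}\label{eq_43}
\big\||p-p_0|^{-1}\hat F\big\|_{L^{4/3}}\leqslant C\|F\|_{L^2}.
\end{equation}
By the Hausdorff--Young inequality, $\|g_j\|_{L^2(B)\to L^4}\leqslant C/\Xi$.

Let $\Xi\geqslant\Xi_0$ with $\Xi_0$ large. Then $r_j=-g_j(q_j(1+r_j))$ is solvable, and in $L^4(B)$ we have $r_j=O(\Xi^{-1})$ and $r_j+g_jq_j=O(\Xi^{-2})$. The functions $e^{\ii\zeta_j\cdot x}(1+r_j)$ solve the equations with potentials $q_j$ in $B$. Insert them in \eqref{eq_delta}, and use \eqref{eq_N} for the boundary norms and \eqref{eq_symbol} for the terms $\int ce^{\ii\xi\cdot x}g_jq_j$. The result is
\[
|\hat c(\xi)|\leqslant Ce^{C|\xi|}\delta+C\Xi^{-1}H(\xi)+C\Xi^{-2}\|c\|,\qquad
H=\sum_{j=1}^2\Big(|\hat c|*\frac{|\hat q_j|}{|p|}+\frac{|\hat c|}{|p|}*|\hat q_j|\Big).
\]
By \eqref{eq_43} and Young's inequality, $\|H\|_{L^4}\leqslant C\|c\|$. Since $|\xi|\dd|\xi|=4\Xi\dd\Xi$, we have $\int_{\Xi\geqslant\Xi_0}\Xi^{-4}\dd\xi=4\pi\Xi_0^{-2}$. We can therefore fix $\Xi_0$, independently of $k$, so that
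\begin{equation}\label{eq_out}
\|\hat c\|_{L^2(\Xi\geqslant\Xi_0,\ |\xi|\leqslant\tau)}\leqslant Ce^{C\tau}\delta+\|c\|.
\end{equation}

It remains to treat the disc $\mathcal D=\{|\xi|^2\leqslant4(k^2+\Xi_0^2)\}$. We claim that
\begin{equation}\label{eq_in}
\|\hat c\|_{L^2(\mathcal D)}\leqslant Ck^2\delta+\|c\|.
\end{equation}
The part of $\mathcal D$ outside $|\xi|\leqslant2k$ is an annulus of width at most $\Xi_0^2/k$. The dual of the first bound in \eqref{eq_A} gives $\int_{|\xi|=r}|\hat c|^2\dd S\leqslant C\|c\|^2$ for $r\geqslant1$. Combining this with Proposition \ref{prop_low} for $\lambda=2k$, we get
\[
\|\hat c\|_{L^2(\mathcal D)}\leqslant CLk^{3/2}\delta+Ck^{-1/2}\|c\|.
\]
This proves \eqref{eq_in} for $k$ larger than some $k_0$. For $k\leqslant k_0$ the discs $\mathcal D$ are uniformly bounded, and \eqref{eq_in} follows from Lemma \ref{lem_B} with a large fixed $\mu$. Since $\|\hat c\|_{L^2(\R^2)}=2\pi\|c\|$, the proposition follows from \eqref{eq_out} and \eqref{eq_in}.
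\end{proof}

\section{Optimality of the stability estimate}\label{se_opt}

Let $B_r$ be the ball of radius $r$ centered at $0$. We first show that the modulus $\omega$ is attained in every domain, by real potentials. Below, $\vartheta=0$ is the linearized problem and $\vartheta=1/2$ is the nonlinear one.

\begin{thm}\label{thm_2}
Let $B_{r_0}\subset\Omega$, $s>0$, $M_0>0$ and $\vartheta\in\{0,1/2\}$. There is $a>0$, depending also on $r_0$, with the following property. For all $k\geqslant1$ and $t>0$ there is a real $c\in C_c^\infty(B_{r_0/2})$ such that
\[
\|c\|_{H^s(\Omega)}\leqslant1,\qquad\|c\|_{L^\infty}\leqslant M_0,\qquad\delta(c;\vartheta c,-\vartheta c)\leqslant t,\qquad\|c\|\geqslant a\,\omega(k,t).
\]
\end{thm}

The norm $\epsilon$ can be much larger than $\delta$ because of nearby eigenvalues. Even so, neither term of \eqref{eq_lip} can be improved.

\begin{thm}\label{thm_3}
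Consider the linearized problem in $\Omega=B_1$, with $k^2$ not a Dirichlet eigenvalue, and let $s>0$.
\begin{enumerate}
\item[a)] For all $k\geqslant1$ and $t>0$ there is a real $c\in C_c^\infty(B_{1/2})$ with $\|c\|_{H^s}\leqslant1$, $\epsilon\leqslant t$ and $\|c\|\geqslant a(k+E(t))^{-s}$.
\item[b)] For every $C_*>0$ there are $a_*,k_*>0$ such that, for every such $k\geqslant k_*$, some nonzero real $c\in C_c^\infty(B_{1/2})$ satisfies
\[
\|c\|\geqslant a_*k^{3/2}\epsilon+C_*k^{-s}\|c\|_{H^s}.
\]
\end{enumerate}
\end{thm}

By b), the coefficient of $\epsilon$ in \eqref{eq_lip} cannot be $o(k^{3/2})$ along any sequence $k\to\infty$, whatever constant multiplies the second term.

\subsection{Radial potentials}

In this section $\eta=0$. Let $q$ be real, smooth and radial, with $|q|\leqslant1$ and $q=0$ near $0$. Solutions in $B_{r_0}$ have orthogonal expansions $\sum_\ell y_\ell^q(r)Y_\ell$. Here $Y_\ell$ is a spherical harmonic of degree $\ell$, and $y_\ell^q\sim r^\ell$ is the regular radial solution. The function $m=r(y_\ell^q)'/y_\ell^q$ satisfies
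\[
rm'=\ell(\ell+n-2)-m(m+n-2)-r^2(k^2-q),\qquad m(0)=\ell.
\]
If $\ell\geqslant2kR$ and $r\leqslant R\leqslant r_0$, the right side is positive at $m=\ell/2$. So $m\geqslant\ell/2$, and $r^{-\ell/2}y_\ell^q$ increases on $(0,R]$. In particular
\begin{equation}\label{eq_growth}
\int_0^{R/2}(y_\ell^q)^2r^{n-1}\dd r\leqslant2^{-\ell}\int_0^R(y_\ell^q)^2r^{n-1}\dd r\qquad(\ell\geqslant2kR).
\end{equation}

For small degrees we use the lower Agmon--H\"ormander bound of \cite[Section 2.1]{KSZ}, rescaled to $B_{r_0}$. It states that there is $a_1>0$ such that, for $k\geqslant1/a_1$,
\begin{equation}\label{eq_KSZ}
\|Af\|_{L^2(B_{r_0})}\geqslant a_1\|f\|_{L^2(\Sigma)}\quad\text{if $f$ contains only degrees }\ell\leqslant a_1k.
\end{equation}
We fix $r_1=\min\{r_0,1/4,a_1/2\}$.

For $R\in\{r_0,r_1\}$ and an integer $J\geqslant1$, divide $\{R/4<|x|<R/2\}$ into $2J$ shells of equal width. In the $j$th shell place a radial bump $\psi_j$, obtained by translating and rescaling one fixed smooth profile with values in $[0,1]$. Real combinations $\psi=\sum b_j\psi_j$ satisfy
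\begin{equation}\label{eq_bumps}
\|\psi\|\simeq J^{-1/2}|b|,\qquad\|\psi\|_{H^\sigma}\leqslant C_\sigma J^\sigma\|\psi\|\quad(\sigma\geqslant0),\qquad\|\Delta\psi\|\geqslant aJ^2\|\psi\|.
\end{equation}
The last bound follows from $\|\nabla\psi\|\geqslant aJ\|\psi\|$ and $\|\nabla\psi\|^2\leqslant\|\Delta\psi\|\|\psi\|$.

\subsection{The Cauchy data}

\begin{proof}[Proof of Theorem \ref{thm_2}]
Put $q_1=\vartheta c$ and $q_2=-\vartheta c$. Our examples have $\|c\|_{L^\infty}\leqslant a_0$ for a small constant $a_0$. Then \eqref{eq_rellich} gives
\begin{equation}\label{eq_obs}
\|u_j\|\leqslant Ck^{-1/2}N(u_j),\qquad u_j\in\Sol(q_j).
\end{equation}

\emph{The logarithmic term.} Let $J=\lceil2kr_0+2E(t)\rceil$ and $R=r_0$. We use the construction of Hobby and Rice \cite{HR}. For $z\in\mathbb S^J\subset\R^{J+1}$, cut $[0,1]$ into consecutive intervals of lengths $z_i^2$, and let $\sigma_z=\operatorname{sgn}z_i$ on the $i$th one. Let $b_j(z)$ be the mean of $\sigma_z$ over $[\frac{j-1}{2J},\frac j{2J}]$. The map $z\mapsto b(z)\in[-1,1]^{2J}$ is continuous and odd, and at least $J$ of its coordinates equal $\pm1$.

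Set $c=a_0J^{-s}\sum b_j(z)\psi_j$. For small $a_0$, \eqref{eq_bumps} gives $\|c\|_{H^s}\leqslant1$ and $\|c\|\geqslant aJ^{-s}$. The $J$ real numbers
\[
\int_0^{r_0}c\,y_\ell^{\vartheta c}\,y_\ell^{-\vartheta c}\,r^{n-1}\dd r,\qquad0\leqslant\ell<J,
\]
are continuous odd functions of $z$. By the Borsuk--Ulam theorem they vanish simultaneously for some $z$. For this $z$, only degrees $\ell\geqslant J$ contribute to $\int cu_1u_2$. Hence \eqref{eq_growth} gives $|\int cu_1u_2|\leqslant a_02^{-J}\|u_1\|\|u_2\|$. By \eqref{eq_obs}, $\delta\leqslant2^{-J}\leqslant t$, while $\|c\|\geqslant a(k+E(t))^{-s}$. In view of \eqref{eq_dich}, this proves the theorem for $t\leqslant k^{-s-3/2}$.

\emph{The H\"older term.} Fix a real nonzero $\chi\in C_c^\infty(B_{r_1/2})$ with $|\chi|\leqslant1$, and let $1\leqslant\lambda\leqslant k$. We claim that all solutions $v_1,v_2$ of the Helmholtz equation in $\Omega$ satisfy
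\begin{equation}\label{eq_chirp}
\Big|\int\chi e^{\pm\ii\lambda|x|^2}v_1v_2\dd x\Big|\leqslant C\lambda^{-1/2}\|v_1\|\|v_2\|.
\end{equation}
This is trivial for $k\leqslant1/a_1$. For larger $k$, the degrees $\ell>a_1k$ contribute $O(2^{-a_1k/2})\|v_1\|\|v_2\|$ by \eqref{eq_growth} with $R=r_1$. By \eqref{eq_KSZ}, the remaining part of $v_j$ is $Af_j$ with $\|f_j\|_{L^2}\leqslant C\|v_j\|$. It thus suffices to bound by $C\lambda^{-1/2}$ the operator on $L^2(\Sigma)$ with kernel $\hat h(\alpha-\alpha')$, where $h=\chi e^{\ii\lambda|x|^2}$. The other sign follows by conjugation.

Let $\kappa$ be a smooth cutoff to $B_1$ which equals $1$ on $B_{1/2}$. For $|\xi|\geqslant k/2$ the phase $\lambda|x|^2+\xi\cdot x$ has gradient at least $k/4$ on $\supp\chi$. So $\hat h(\xi)=O(k^{-m})$ there for every $m$, and we may multiply the kernel by $\kappa((\alpha-\alpha')/k)$. Fresnel's integral gives
\[
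\hat h(\alpha-\alpha')=C'\lambda^{-n/2}\int\hat\chi(p)\,e^{-\ii|\alpha-\alpha'-p|^2/(4\lambda)}\dd p
\]
with a complex constant $C'$. For fixed $p$, the exponential is $e^{\ii\alpha\cdot\alpha'/(2\lambda)}$ times a unimodular function of $\alpha$ and a unimodular function of $\alpha'$.

H\"ormander's theorem \cite{H} says that an oscillatory integral operator in $d$ variables, with a smooth compactly supported amplitude and a phase $\mu\phi$ whose mixed Hessian is nondegenerate, has $L^2$ norm $O(\mu^{-d/2})$. The phase $y\cdot y'$ on $\mathbb S^{n-1}\times\mathbb S^{n-1}$ is nondegenerate where $y\cdot y'\neq0$, and in particular on the support of $\kappa(y-y')$. With $\mu=k^2/(2\lambda)$, the norm in question is therefore at most
\[
C\lambda^{-n/2}k^{n-1}(k^2/\lambda)^{-(n-1)/2}=C\lambda^{-1/2}.
\]
This proves \eqref{eq_chirp}.

Now let $c=a_0\lambda^{-s}\chi\cos(\lambda|x|^2)$. For small $a_0$ we have $\|c\|_{H^s}\leqslant1$ and $\|c\|\geqslant a\lambda^{-s}$. If $u_j\in\Sol(q_j)$, then $v_j=u_j+G_{0,0}(q_ju_j)$ solves the Helmholtz equation in $\Omega$, and $\|v_j-u_j\|\leqslant Ck^{-1}\|u_j\|$. By \eqref{eq_chirp} and \eqref{eq_obs},
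\[
\delta\leqslant Ca_0k^{-1}\lambda^{-s}(\lambda^{-1/2}+k^{-1})\leqslant k^{-1}\lambda^{-s-1/2}.
\]
If $t>k^{-s-3/2}$, we may take $\lambda=\max\{1,(kt)^{-2/(2s+1)}\}\leqslant k$. Then $\delta\leqslant t$ and $\|c\|\geqslant a\min\{1,(kt)^\theta\}$. The better of the two examples proves the theorem.
\end{proof}

\subsection{The linearized DtN map}

\begin{proof}[Proof of Theorem \ref{thm_3}]
Take $r_0=1$ and write $y_\ell=y_\ell^0$. For radial $c$, the map $\Lambda'$ acts on harmonics of degree $\ell$ as multiplication by
\[
\Lambda'_\ell=y_\ell(1)^{-2}\int_0^1cy_\ell^2r^{n-1}\dd r,\qquad\text{and}\qquad\epsilon\simeq\sup_\ell\frac{|\Lambda'_\ell|}{1+\ell}.
\]

a) Use the first example of the preceding proof with $\vartheta=0$. Then $\Lambda'_\ell=0$ for $\ell<J$. For $\ell\geqslant J$ we have $y_\ell(r)\leqslant r^{\ell/2}y_\ell(1)$, so $|\Lambda'_\ell|\leqslant a_02^{-\ell}$. Hence $\epsilon\leqslant t$ if $a_0$ is small.

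b) Let $\beta\in(0,a_1)$ be small and let $k$ be large in terms of $\beta$. Constants that depend on $\beta$ are marked. Let $Z_\ell$ be the set of positive zeros of the Bessel function of order $\ell+n/2-1$. Call $\ell\geqslant\beta k$ \emph{resonant} if $\dist(k,Z_\ell)<\gamma$.

The Dirichlet counting function of the ball is $A_nk^n-A_n'k^{n-1}+o(k^{n-1})$, see \cite{CdV,G}. So at most $C\gamma k^{n-1}+o(k^{n-1})$ eigenvalues have square roots within $\gamma$ of $k$. Each resonant degree accounts for at least $a(\beta k)^{n-2}$ of them. We can thus fix $\gamma=\gamma(\beta)$ so that there are at most $\beta k$ resonant degrees.

For $j\in Z_\ell$, the normalized radial eigenfunction $\phi_j$ satisfies $\phi_j'(1)^2=2j^2$. Green's formula gives $(j^2-k^2)\int_0^1y_\ell\phi_jr^{n-1}\dd r=-y_\ell(1)\phi_j'(1)$. The points of $Z_\ell$ are at least $\pi$ apart when $\ell\geqslant1$. By Parseval's identity, a nonresonant $\ell\geqslant\beta k$ therefore satisfies
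\begin{equation}\label{eq_nonres}
\int_0^1y_\ell^2r^{n-1}\dd r\leqslant y_\ell(1)^2\sum_{j\in Z_\ell}\frac2{(j-k)^2}\leqslant C_\beta\,y_\ell(1)^2.
\end{equation}

Take $J=\lceil2\beta k\rceil$ and $R=r_1$. Consider the real space of dimension $2J$ formed by
\[
c=\Delta(\Delta+4k^2)\psi,\qquad\psi=\sum b_j\psi_j.
\]
For small $\beta$, \eqref{eq_bumps} gives
\begin{equation}\label{eq_c}
\|c\|\geqslant ak^2J^2\|\psi\|,\qquad\|c\|_{H^s}\leqslant C(\beta k)^s\|c\|,\qquad\|c\|_{L^\infty}\leqslant Ck^n\|c\|.
\end{equation}
Since $\hat c=|\xi|^2(|\xi|^2-4k^2)\hat\psi$ vanishes where the weight in \eqref{eq_HS} is singular,
\[
\|Q(A,A)\|_{\Sch^2}^2\leqslant Ck^{n+6}\|\psi\|^2\leqslant C_\beta k^{n-2}\|c\|^2.
\]
In a real orthonormal basis of spherical harmonics the form $Q(A,A)$ is diagonal. Its entries $t_\ell(c)$ are real, linear in $c$, and repeated at least $a\ell^{n-2}$ times. With $I=\{\ell:\beta k\leqslant\ell\leqslant a_1k\}$ we conclude that
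\begin{equation}\label{eq_l2}
\sum_{\ell\in I}t_\ell(c)^2\leqslant C_\beta\|c\|^2.
\end{equation}

Impose the linear conditions $\Lambda'_\ell=0$ for all $\ell<\beta k$ and all resonant $\ell$. They leave a subspace $\mathcal V$ of dimension at least $\beta k$. We claim that some nonzero $c\in\mathcal V$ satisfies
\begin{equation}\label{eq_flat}
\max_{\ell\in I}|t_\ell(c)|\leqslant C_\beta k^{-1/2}\|c\|.
\end{equation}
This is clear if all these $t_\ell$ vanish at a nonzero element of $\mathcal V$. Otherwise we use a classical argument from the theory of widths \cite{P}. The set $\{c\in\mathcal V:\max_I|t_\ell(c)|\leqslant1\}$ is a bounded polytope, and at a vertex at least $\dim\mathcal V$ of the numbers $|t_\ell|$ equal $1$. Then \eqref{eq_l2} gives \eqref{eq_flat}.

Fix such a $c$. For nonresonant $\ell\in I$, \eqref{eq_nonres} and \eqref{eq_KSZ} give $|\Lambda'_\ell|\leqslant C_\beta|t_\ell(c)|$. For nonresonant $\ell>a_1k$, \eqref{eq_nonres} and \eqref{eq_growth} give $|\Lambda'_\ell|\leqslant C_\beta2^{-\ell}\|c\|_{L^\infty}$. All other $\Lambda'_\ell$ vanish. By \eqref{eq_c} and \eqref{eq_flat},
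\[
\epsilon\leqslant C_\beta k^{-3/2}\|c\|,\qquad k^{-s}\|c\|_{H^s}\leqslant C\beta^s\|c\|.
\]
Choose $\beta$ so that $CC_*\beta^s\leqslant1/2$, and put $a_*=1/(2C_\beta)$.
\end{proof}

\section{Conclusion}\label{se_con}

For compactly supported unknowns in a convex domain, Theorems \ref{thm_1} and \ref{thm_2} show that the worst $L^2$ error in the unit ball of $H^s$, for data with $\delta\leqslant t$, is comparable to $\omega(k,t)$. This holds for all $k\geqslant1$ and $t>0$, in every dimension, and for both the linearized and the nonlinear problem. Increasing $k$ improves the error until $k$ reaches the order $t^{-2/(2s+3)}$, and not beyond.

In a general Lipschitz domain, with no support condition, the worst error lies between constant multiples of $\omega(k,t)$ and $\omega(k,Lt)$. By \eqref{eq_dich} these bounds agree when $Lt\leqslant k^{-s-3/2}$. We have not decided whether $L$ can be removed for larger $t$. For the DtN norm we proved that both terms of \eqref{eq_lip} are optimal for the linearized problem in a ball. We do not claim that $\omega$ is the exact modulus in that norm when $\epsilon$ is much larger than $k^{-s-3/2}$, since nearby eigenvalues may then give extra information. The sharp dependence on the attenuation constant in the model of \cite{ILX} is a natural next question.

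\end{document}
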